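\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\textit{\theenumi})}

\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\SpK}{\mathcal{S}p_{\K}}
\newcommand{\KE}{\K^{\E}_*}
\newcommand{\proet}{B\G_{\mathrm{pro\acute{e}t}}}
\DeclareMathOperator{\Pic}{Pic}
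\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Tot}{Tot}

\title{Profinite Galois descent for $K(h)$-local Picard spectra\\ via the residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Mor's theorem that the Picard spectrum of the $K(h)$-local category is the connective cover of the continuous homotopy fixed points of the Morava stabiliser group on the Picard spectrum of Morava E-theory. We recover the whole statement: hyperdescent on the pro\'etale site, the homotopy sheaves, the $E_2$-page, and the comparison of differentials with the Adams spectral sequence. The proof works modulo the maximal ideal of the Lubin-Tate ring. There the relevant rings consist of functions from a profinite set to a field, and all their modules are flat. Both descent and the classification of invertible modules then reduce to commutative algebra.
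\end{abstract}

\tableofcontents

\section{Introduction}

Hopkins, Mahowald and Sadofsky \cite{HMS} showed that the $K(h)$-local category has many more invertible objects than the category of spectra, and that these can be studied through Morava E-theory. This is an instance of Galois descent. For a faithful Galois extension $A\to B$ of ring spectra with finite group $G$, the Picard spectrum of $A$ is the connective cover of $\pic(B)^{hG}$, and Mathew and Stojanoska \cite{MS} explained how to compute with the resulting spectral sequence. By work of Devinatz, Hopkins and Rognes \cite{DH,Rog}, Morava E-theory $\E$ is a Galois extension of the $K(h)$-local sphere. However, its Galois group is the \emph{profinite} Morava stabiliser group $\G$, so one needs a sense in which the action on $\pic(\E)$ is continuous.

Mor \cite{Mor} supplies one using the site $\proet$ of profinite $\G$-sets. The Devinatz-Hopkins fixed points $\G/U\mapsto\E^{hU}$ extend to a presheaf $\cE$ of $K(h)$-local $\mathbb E_\infty$-rings on this site. Taking Picard spectra of $K(h)$-local modules gives a presheaf $\pic(\cE)$, and the \emph{continuous homotopy fixed points} $\pic(\E)^{h\G}$ are the global sections of the associated hypercomplete sheaf of spectra. Our purpose is to give a simpler proof of his main theorem, which we state together with the refinements that make it precise.

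\begin{introthm}[{\cite[Theorems A, A.I, A.III and A.IV]{Mor}}]\label{thm:A}
Let $p$ be any prime and $h\geq1$ any height.
\begin{enumerate}
\item The presheaf $\pic(\cE)$ is a hypercomplete sheaf of connective spectra on $\proet$, with value $\pic(\E)$ on $\G$ and value $\pic(\mathcal Sp_{K(h)})$ on the point. The unit $L_{K(h)}\mathbb S\to\E$ induces an equivalence
\[ \pic(\mathcal Sp_{K(h)})\simeq\tau_{\geq0}\,\pic(\E)^{h\G}. \]
\item Its homotopy sheaves are $\Cont_\G(-,\pi_t\pic(\E))$. Its descent spectral sequence is conditionally convergent and reads
\[ E_2^{s,t}=H^s_{\mathrm{cont}}(\G,\pi_t\pic(\E))\implies\pi_{t-s}\pic(\E)^{h\G}. \]
For $t\geq s$ the abutment is $\pi_{t-s}\pic(\mathcal Sp_{K(h)})$.
\item The presheaf $\cE$ is a hypercomplete sheaf of spectra with homotopy sheaves $\Cont_\G(-,\pi_t\E)$. Its descent spectral sequence $(E_{r,+},d_{r,+})$ is the $K(h)$-local $\E$-Adams spectral sequence.
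\item For $t\geq2$ we have $E_2^{s,t}\cong E_{2,+}^{s,t-1}$. Under this identification, if $x\in E_2^{s,t}$ survives to the $r$-th page of both spectral sequences, then
\[ d_rx=d_{r,+}x\quad\text{for }2\leq r\leq t-1,\qquad\qquad d_rx=d_{r,+}x+x^2\quad\text{for }r=s=t. \]
\end{enumerate}
\end{introthm}

\subsubsection*{Methods for profinite descent}
There are two things to prove. The first is descent for categories of modules.

\begin{introthm}[{\cite[Theorem A.II]{Mor}}]\label{thm:B}
The presheaf $S\mapsto\Mod_{\cE(S)}(\mathcal Sp_{K(h)})$ is a hypercomplete sheaf of symmetric monoidal $\infty$-categories on $\proet$.
\end{introthm}

The second concerns the algebra $\Cont(T,\E)$ of continuous $\E$-valued functions on a profinite set. Its case $t=0$ is what identifies the bottom row of the $E_2$-page.

\begin{introthm}[\cite{Mor,LZ}]\label{thm:C}
The group $\Pic(\E)$ is $\Z/2$, generated by $\Sigma\E$. For every profinite set $T$ and every $t\geq0$, restriction to the points of $T$ gives an isomorphism
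\[ \pi_t\pic(\Cont(T,\E))\cong\Cont(T,\pi_t\pic(\E)). \]
\end{introthm}

We deduce both from one K\"unneth formula. Let $k$ be the residue field of $\pi_0\E$. Reducing a $\Cont(T,\E)$-module modulo the maximal ideal and taking homotopy groups produces a module over $\Cont(T,k)$. Every module over this ring is flat, so the construction preserves tensor products. It also detects equivalences.

Descent for the rings $\Cont(T,\E)$ therefore follows from faithfully flat descent for the ordinary rings $\Cont(T,k)$. Since $\E\otimes\cE(S)\simeq\Cont(S,\E)$, a thick subcategory argument then gives Theorem~\ref{thm:B}, for all hypercovers at once. Similarly, an invertible $\Cont(T,\E)$-module reduces to a line bundle on $T$. This is locally trivial, and lifting a generator gives Theorem~\ref{thm:C}.

\subsection{Outline}
In Section~\ref{sec:E} we state what we use about Morava E-theory and describe the presheaf $\cE$. Section~\ref{sec:descent} proves the K\"unneth formula and Theorems~\ref{thm:B} and~\ref{thm:C}. In Section~\ref{sec:ss} we deduce Theorem~\ref{thm:A}.

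\subsection{Relation to other work}
The three theorems above are not new; our contribution is the proof. Heard \cite{Hea} constructed the spectral sequence from the Amitsur complex, leaving the row $t=0$ undetermined in positive filtration. We know of two complete treatments.

Mor \cite{Mor} proves descent for $\cE$ by uniform estimates on $\Tot$-towers, in the style of \cite{CM}. For Theorem~\ref{thm:B} he follows a strategy that he attributes to Clausen: he identifies $\Cont(T,\E)$-modules with sheaves of $\E$-modules on $T$, and combines the descent theorems of Haine \cite{Hai} and Mathew \cite{Mat}. He then classifies invertible sheaves by induction over the quotients of $\E$ by powers of the generators of the maximal ideal, and identifies the $E_2$-page using \cite{BS}.

Li and Zhang \cite{LZ} also start from Mathew's theorem. They use Burklund's multiplicative structures on Moore spectra \cite{Bur} to prove a Grothendieck existence theorem for $K(h)$-local module categories, and deduce Theorem~\ref{thm:C} from it.

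The proof below needs no convergence estimates, sheaves of spectra on $T$, limits over Moore spectra or multiplicative structures on them. Mathew's descent theorem for $L_{K(h)}\mathbb S\to\E$ and the computation of $\Pic(\E)$ come out as special cases rather than being assumed. On the other hand, both \cite{Mor} and \cite{LZ} have results on more general Galois extensions and compute examples, which we do not.

Several ideas are borrowed. The use of thick subcategories in descent is Mathew's \cite[\S3]{Mat}. Recognising invertible objects by their Morava K-theory goes back to \cite{HMS} and, for $\E$-modules, to Baker and Richter \cite{BR}; Mor uses a sheaf-theoretic version of their argument. Restricting to free $\G$-sets is also taken from \cite{Mor}. As in \cite{Mor}, part~(\textit{iv}) of Theorem~\ref{thm:A} is an application of general results of \cite{MS} on cosimplicial ring spectra. No result of \cite{Mor}, \cite{LZ} or \cite{Hea} is used.

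\subsection{Notation and conventions}
\begin{itemize}
\item We write $k=\mathbb F_{p^h}$ and $\pi_*\E=W(k)[[u_1,\dots,u_{h-1}]][u^{\pm1}]$ with $|u|=2$. The maximal ideal $\m\subset\pi_0\E$ is generated by the regular sequence $(x_1,\dots,x_h)=(p,u_1,\dots,u_{h-1})$. The extended stabiliser group $\G$ acts continuously on $\pi_*\E$ for the $\m$-adic topology. We put
\[ \K=\E/x_1\wedge_\E\dots\wedge_\E\E/x_h,\qquad\text{so that}\qquad\pi_*\K=k[u^{\pm1}]. \]
\item The $K(h)$-local category is $\SpK$, with localisation $L_\K$, unit $\one$ and tensor product $\otimes$. The unlocalised smash product is $\wedge$. For $A\in\CAlg(\SpK)$, the symbols $\Mod_A$, $\Pic(A)$ and $\pic(A)$ always refer to $K(h)$-local modules. There is a natural equivalence $\tau_{\geq1}\pic(A)\simeq\Sigma\gl(A)$, so $\pi_1\pic(A)=(\pi_0A)^\times$ and $\pi_t\pic(A)=\pi_{t-1}A$ for $t\geq2$. This gives $\pi_t\pic(\E)$ its topology for $t\geq 1$, and $\Pic(\E)$ is discrete.
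\item We call a cosimplicial spectrum $X^\bullet$ \emph{acyclic} if $H^s(\pi_tX^\bullet)=0$ for all $s>0$ and all $t$. Its Bousfield-Kan spectral sequence then collapses, and $\pi_t\Tot X^\bullet=H^0(\pi_tX^\bullet)$.
\item A module $N^\bullet$ over a cosimplicial ring $A^\bullet$ is \emph{cartesian} if $N^m\otimes_{A^m}A^n\simeq N^n$ for every $[m]\to[n]$.
\item Profinite sets have cardinality less than a fixed uncountable strong limit cardinal.
\end{itemize}

\section{Morava E-theory on the pro\'etale site}\label{sec:E}

\subsection{Profinite \texorpdfstring{$\G$}{G}-sets}
The objects of $\proet$ are the profinite sets with a continuous $\G$-action, or equivalently the pro-objects in finite $\G$-sets. Its topology is generated by finite jointly surjective families. A \emph{hypercover} $S_\bullet\to S$ is an augmented simplicial object whose matching maps are surjective; forgetting the action gives a hypercover of profinite sets. A presheaf is a hypercomplete sheaf precisely when it takes finite disjoint unions to products and hypercovers to limit diagrams \cite[\S A.5.7]{SAG}.

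We call $S\in\proet$ \emph{split} if it admits an equivariant map to $\G$. Then $S\cong\G\times T$, where $T$ is the fibre over $1$ with the trivial action. Every $S$ is covered by the split object $\G\times S$. Anything mapping to a split object is split, and the hypercovers of $\G\times T$ are the $\G\times T_\bullet$ for $T_\bullet\to T$ a hypercover of profinite sets.

The following standard lemma contains all the commutative algebra that we need. For part~(\textit{i}), compare the proof of \cite[Theorem 3.2]{Sch}.

\begin{lem}\label{lem:algebra}
Let $T_\bullet\to T$ be a hypercover of profinite sets.
\begin{enumerate}
\item If $M$ is the limit of a tower of surjections of finite abelian groups, then the complex
\[ 0\to\Cont(T,M)\to\Cont(T_0,M)\to\Cont(T_1,M)\to\cdots \]
is exact.
\item Let $F$ be a finite field, $R=\Cont(T,F)$ and $R^\bullet=\Cont(T_\bullet,F)$. Every $R$-module $P$ is flat, and $P\to P\otimes_RR^\bullet$ is a resolution. Every cartesian $R^\bullet$-module is isomorphic to one of the form $P\otimes_RR^\bullet$.
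\end{enumerate}
\end{lem}

\begin{proof}
The ring $R$ is a filtered colimit of finite products of copies of $F$. Its prime spectrum is $T$ and all its local rings are $F$, so all its modules are flat. Hence $\Cont(-,F)$ takes surjections to faithfully flat maps. It takes fibre products to tensor products, since it does so on finite sets.

By faithfully flat descent, the ordinary categories of $\Cont(-,F)$-modules form a sheaf of $1$-categories, and $\Cont(-,F)$ is a sheaf with values in the coconnective part of the derived $\infty$-category of $F$. Truncated sheaves are hypercomplete \cite[Lemma 6.5.2.9]{HTT}, so both satisfy descent for $T_\bullet\to T$. For the first sheaf, this gives the last claim of (\textit{ii}). For the second, it says that $R\to R^\bullet$ is a resolution. Tensoring with the flat module $P$ completes the proof of (\textit{ii}).

In particular (\textit{i}) holds when $M$ has prime order. Each functor $\Cont(T_n,-)$ is exact on finite abelian groups, so (\textit{i}) holds for finite $M$ by induction on the order. In general the complex is the limit of a tower of termwise surjections of exact complexes, and is therefore exact.
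\end{proof}

\subsection{The presheaf \texorpdfstring{$\cE$}{E}}
We use two theorems from chromatic homotopy theory. For a point $s$ of a $\G$-set $S$, let $o_s\colon\G\to S$ be the orbit map $g\mapsto gs$.

\begin{thm}[{Devinatz-Hopkins \cite[Theorem 1]{DH}; see also \cite[Theorem 5.4.4]{Rog}}]\label{thm:DH}
There is a presheaf $\cE$ on finite $\G$-sets with values in $\CAlg(\SpK)$, taking finite disjoint unions to products, whose extension
\[ \cE(\varprojlim S_i)=L_\K\varinjlim\cE(S_i) \]
to $\proet$ has the following properties.
\begin{enumerate}
\item $\cE(*)\simeq\one$ and $\cE(\G)\simeq\E$, with right translations inducing the usual action of $\G$.
\item For finite $S$, the maps $o_s^*\colon\cE(S)\to\E$ induce an equivalence $\E\otimes\cE(S)\to\prod_{s\in S}\E$.
\end{enumerate}
\end{thm}

This $\cE$ is the presheaf considered in \cite{Mor}. The second theorem is the form of the smash product theorem recorded in \cite[Proposition 10.10]{Mat}.

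\begin{thm}[Hopkins-Ravenel \cite{Rav}]\label{thm:HR}
A thick subcategory of $\SpK$ that contains $\E\otimes X$ for every $X\in\SpK$ also contains $\one$.
\end{thm}

In particular $\E\otimes(-)$ is conservative: if $\E\otimes Y=0$, apply the theorem to $\{Z: Z\otimes Y=0\}$.

Recall also that on $\E$-module spectra, $L_\K$ is derived $\m$-completion; see \cite[Proposition 7.10]{HS} and \cite[\S3]{Rez}. We use this in the following forms, where $\KE M=\pi_*(\K\wedge_\E M)$.
\begin{itemize}
\item[(C1)] The functor $\KE$ inverts $M\to L_\K M$, and detects equivalences between local $\E$-modules.
\item[(C2)] If $M$ is local and $x\in\m$, then $\varprojlim(\cdots\xrightarrow{x}M\xrightarrow{x}M)=0$.
\item[(C3)] If $\pi_*M$ is flat over $\pi_*\E$, then $\pi_*L_\K M$ is its $\m$-adic completion.
\end{itemize}

For a profinite set $T=\varprojlim T_i$ we define the commutative $\E$-algebra
\[ \Cont(T,\E)=L_\K\varinjlim\prod_{T_i}\E. \]
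Before localisation, its homotopy groups are the flat module of locally constant functions $T\to\pi_*\E$. So by (C3), restriction to points gives
\begin{equation}\label{eq:functions}
\pi_t\Cont(T,\E)\cong\Cont(T,\pi_t\E).
\end{equation}

\begin{lem}\label{lem:values}
There are natural equivalences of commutative algebras
\begin{enumerate}
\item $\E\otimes\cE(S)\simeq\Cont(S,\E)$ for $S\in\proet$;
\item $\cE(\G\times T)\simeq\Cont(T,\E)$ for $T$ a profinite set;
\item $\cE(\G^{\bullet+1})\simeq\E^{\otimes\bullet+1}$, where $\G^{\bullet+1}$ is the \v Cech nerve of $\G\to*$.
\end{enumerate}
\end{lem}

\begin{proof}
For (\textit{i}), pass to colimits in Theorem~\ref{thm:DH}(\textit{ii}). For (\textit{ii}), pass to colimits in $\cE(\G/U\times T_i)\simeq\prod_{T_i}\cE(\G/U)$, first over the open subgroups $U$ and then over $i$.

For (\textit{iii}), it suffices to show that $\cE(S)\otimes\cE(S')\to\cE(S\times S')$ is always an equivalence, and we may take $S$ and $S'$ finite. The conservative functor $\E\otimes(-)$ carries this map to the equivalence $(\prod_S\E)\otimes_\E(\prod_{S'}\E)\to\prod_{S\times S'}\E$.
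\end{proof}

\section{Descent for modules and invertible objects}\label{sec:descent}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\subsection{Reduction to the residue field}
Since $\pi_1(\E/x_i)=0$, an $\E$-linear self-map of $\E/x_i$ is determined up to homotopy by its effect on $1\in\pi_0(\E/x_i)$. So $x_i$ acts by zero on $\E/x_i$, and the inclusion of the left factor $\E/x_i\to\E/x_i\wedge_\E\E/x_i$ has a retraction. It follows that $\m$ annihilates $\KE M$ for every $M$. Smashing the retractions together gives an $\E$-linear map
\[ \mu\colon\K\wedge_\E\K\to\K \]
for which $\E\to\K$ is a right unit. We need neither associativity nor commutativity of $\mu$.

Let $T$ be a profinite set, and put $A=\Cont(T,\E)$ and $R=\Cont(T,k)$. By (C1),
\[ \KE A=\varinjlim\prod_{T_i}\pi_*\K=R[u^{\pm1}]=:R_*. \]
If $M\in\Mod_A$, then the locally constant functions $T\to\pi_*\E$ act on $\KE M$, and $\m$ acts by zero. Thus $\KE M$ is a graded $R_*$-module. All graded $R_*$-modules are flat, by Lemma~\ref{lem:algebra}(\textit{ii}).

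\begin{lem}[K\"unneth formula]\label{lem:kunneth}
For $M,N\in\Mod_A$ there is a natural isomorphism
\[ \KE M\otimes_{R_*}\KE N\cong\KE(M\otimes_AN). \]
Moreover, given $T'\to T$ with corresponding rings $A'$ and $R'$, the map $M\to M\otimes_AA'$ induces an isomorphism $\KE M\otimes_RR'\cong\KE(M\otimes_AA')$.
\end{lem}

\begin{proof}
The comparison map is induced by
\[ (\K\wedge_\E M)\wedge_A(\K\wedge_\E N)\simeq(\K\wedge_\E\K)\wedge_\E(M\wedge_AN)\xrightarrow{\ \mu\ }\K\wedge_\E(M\otimes_AN). \]
Suppose that $N=A'$. Every class in $\KE A'$ is the reduction $\bar a$ of a locally constant function $a\in\pi_*A'$. By right unitality, the comparison map sends $m\otimes\bar a$ to $a$ times the image of $m$. So the second claim is a special case of the first, and the first holds when $N=A$.

Now fix $M$ and let $N$ vary. Both sides take cofibre sequences to long exact sequences, the left side by flatness. Both preserve coproducts in $\Mod_A$, by (C1). Since $A$ generates $\Mod_A$ under colimits and desuspensions, the map is an isomorphism for every $N$.
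\end{proof}

\subsection{Descent for module categories}
Let $B\to B^\bullet$ be an augmented cosimplicial object of $\CAlg(\SpK)$. The limit $\Tot\Mod_{B^\bullet}$ is the $\infty$-category of cartesian $B^\bullet$-modules. The base change functor $\Mod_B\to\Tot\Mod_{B^\bullet}$ has right adjoint $N^\bullet\mapsto\Tot N^\bullet$, with unit and counit
\[ \eta_M\colon M\to\Tot(M\otimes_BB^\bullet),\qquad\varepsilon_N\colon(\Tot N^\bullet)\otimes_BB^\bullet\to N^\bullet. \]
We say that $B\to B^\bullet$ \emph{satisfies descent} if these are always equivalences.

\begin{prop}\label{prop:overE}
If $T_\bullet\to T$ is a hypercover of profinite sets, then $\Cont(T,\E)\to\Cont(T_\bullet,\E)$ satisfies descent.
\end{prop}

\begin{proof}
Write $A\to A^\bullet$ for this diagram, and $R\to R^\bullet$ for the corresponding diagram of $k$-valued functions. Let $N^\bullet$ be a cartesian $A^\bullet$-module. By Lemma~\ref{lem:kunneth}, $\KE N^\bullet$ is a cartesian $R^\bullet$-module in each degree. By Lemma~\ref{lem:algebra}(\textit{ii}), its cohomology vanishes in positive degrees and
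\begin{equation}\label{eq:counit}
H^0(\KE N^\bullet)\otimes_RR^\bullet\xrightarrow{\ \sim\ }\KE N^\bullet.
\end{equation}
In particular $\K\wedge_\E N^\bullet$ is acyclic. The functor $\K\wedge_\E(-)$ commutes with $\Tot$ because $\K$ is a finite $\E$-module, so
\begin{equation}\label{eq:tot}
\KE(\Tot N^\bullet)\xrightarrow{\ \sim\ }H^0(\KE N^\bullet).
\end{equation}

By \eqref{eq:tot} and Lemma~\ref{lem:kunneth}, $\KE(\varepsilon_N)$ is the isomorphism \eqref{eq:counit}. Taking $N^\bullet=M\otimes_AA^\bullet$, we find in the same way that $\KE(\eta_M)$ is the map $\KE M\to H^0(\KE M\otimes_RR^\bullet)$, which is an isomorphism by Lemma~\ref{lem:algebra}(\textit{ii}). Both $\varepsilon_N$ and $\eta_M$ are therefore equivalences by (C1).
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:B})]
The presheaf $\cE$ takes finite disjoint unions to products, and hence so does $\Mod_{\cE(-)}$. Limits of symmetric monoidal $\infty$-categories are computed on underlying $\infty$-categories. So, given a hypercover $S_\bullet\to S$, it remains to show that $B=\cE(S)\to B^\bullet=\cE(S_\bullet)$ satisfies descent. We know that $\E\otimes B\to\E\otimes B^\bullet$ does, by Lemma~\ref{lem:values}(\textit{i}) and Proposition~\ref{prop:overE}.

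Fix a $B$-module $M$ and a cartesian $B^\bullet$-module $N^\bullet$, and consider the full subcategory
\[ \mathcal T=\{Y\in\SpK:\ \eta_{Y\otimes M}\text{ and }\varepsilon_{Y\otimes N}\text{ are equivalences}\}. \]
It is thick, since $\eta$ and $\varepsilon$ are natural transformations of exact functors.

If $Y=\E\otimes X$, then $Y\otimes M$ is an $\E\otimes B$-module and $Y\otimes N^\bullet$ is a cartesian $\E\otimes B^\bullet$-module. Forgetting the action of $\E$ commutes with $\Tot$. It also commutes with base change, as $\E\otimes B^n\simeq(\E\otimes B)\otimes_BB^n$. Hence $\eta_{Y\otimes M}$ and $\varepsilon_{Y\otimes N}$ underlie the unit and counit for $\E\otimes B\to\E\otimes B^\bullet$, and so $Y\in\mathcal T$. Theorem~\ref{thm:HR} now gives $\one\in\mathcal T$, as required.
\end{proof}

\subsection{Invertible modules}
We keep the notation $A=\Cont(T,\E)$ and $R=\Cont(T,k)$.

\begin{lem}\label{lem:lift}
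If $M\in\Mod_A$ and $\KE M$ is a free $R_*$-module on one generator $\bar m$ of degree zero, then $M\simeq A$.
\end{lem}

\begin{proof}
Put $M_0=M$ and $M_i=M_{i-1}/x_i$. These are local $\E$-modules, and $M_h=\K\wedge_\E M$ has homotopy in even degrees.

Suppose that $M_i$ has homotopy in even degrees, and let $j$ be odd. The cofibre sequence $M_{i-1}\xrightarrow{x_i}M_{i-1}\to M_i$ shows that $x_i$ acts surjectively on $\pi_jM_{i-1}$. So the inverse limit of $\pi_jM_{i-1}$ along $x_i$ surjects onto $\pi_jM_{i-1}$. This limit is zero by (C2) and the Milnor sequence. Hence $M_{i-1}$ also has homotopy in even degrees, and consequently $\pi_0M_{i-1}\to\pi_0M_i$ is onto.

By descending induction, $\bar m$ lifts to $\pi_0M$. The corresponding map $A\to M$ is an isomorphism on $\KE$, hence an equivalence by (C1).
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:C})]
For $t\geq1$ the claim follows from \eqref{eq:functions}, noting that $\Cont(T,\pi_0\E)^\times=\Cont(T,(\pi_0\E)^\times)$.

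Let $M$ be an invertible $A$-module. By Lemma~\ref{lem:kunneth}, $\KE M$ is an invertible $R_*$-module. Setting $u=1$, we see that $\K_0^\E M\oplus\K_1^\E M$ is an invertible $R$-module. The two summands are therefore finitely generated and projective, so locally free on $\operatorname{Spec}R=T$, with ranks adding up to one. Choose a finite clopen partition of $T$ on each part of which both are free. It decomposes $A$ and $M$ into products, and Lemma~\ref{lem:lift} applies on each part to either $M$ or $\Sigma^{-1}M$. Thus $M$ is equivalent to
\[ A(f)=\Cont(f^{-1}(0),\E)\oplus\Sigma\Cont(f^{-1}(1),\E) \]
for some continuous $f\colon T\to\Z/2$.

Since $\Sigma^2\E\simeq\E\not\simeq\Sigma\E$, the case $T=*$ gives $\Pic(\E)=\Z/2$. In general, each $A(f)$ is invertible, and its restriction to a point $y\in T$ is $\Sigma^{f(y)}\E$. So restriction to points is a bijection from $\Pic(A)$ onto $\Cont(T,\Z/2)$.
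\end{proof}

\section{The Picard spectral sequence}\label{sec:ss}

\subsection{Continuous homotopy fixed points}
Let $\cF$ be either $\cE$ or $\pic(\cE)$, regarded as a presheaf of spectra, and put $M_t=\pi_t\cF(\G)$. Each $M_t$ is zero, $\Z/2$, $(\pi_0\E)^\times$ or a homotopy group of $\E$. So it is a continuous $\G$-module to which Lemma~\ref{lem:algebra}(\textit{i}) applies.

\begin{lem}\label{lem:homotopy}
There is a natural map $\pi_t\cF(S)\to\Cont_\G(S,M_t)$, which is bijective when $S$ is split. In particular, the homotopy sheaves of $\cF$ are $\Cont_\G(-,M_t)$.
\end{lem}

\begin{proof}
Send $a\in\pi_t\cF(S)$ to the function $s\mapsto o_s^*a$. This is natural in $S$. The function is equivariant, because $o_{gs}$ is the composite of right translation by $g$ with $o_s$.

If $S=\G\times T$, then $\Cont_\G(S,M_t)=\Cont(T,M_t)$. Under Lemma~\ref{lem:values}(\textit{ii}) our map is restriction to the points of $T$, so it is a bijection onto this group by \eqref{eq:functions} and Theorem~\ref{thm:C}. For general $S$, continuity can be checked after composing with the quotient map $\G\times S\to S$.

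Finally, $\Cont_\G(-,M_t)$ is a sheaf, since surjections of profinite sets are quotient maps. As every object is covered by a split one, it is the sheafification of $\pi_t\cF$.
\end{proof}

Write $(-)^\sharp$ for the hypercomplete sheafification of a presheaf of spectra, so that $\pic(\E)^{h\G}=\pic(\cE)^\sharp(*)$. In our situation it is given by an explicit formula.

\begin{lem}\label{lem:sheafify}
Let $\cF'$ be $\cF$ or one of its objectwise truncations $\tau_{\leq t}\cF$. Then
\[ (\cF')^\sharp(S)\simeq\Tot\cF'(\G^{\bullet+1}\times S). \]
\end{lem}

\begin{proof}
On split objects, each homotopy presheaf of $\cF'$ is zero or of the form $\Cont_\G(-,M_j)$. So $\cF'$ takes finite disjoint unions of split objects to products. By Lemma~\ref{lem:algebra}(\textit{i}), it takes a hypercover of a split object $S$ to an acyclic cosimplicial spectrum with totalisation $\cF'(S)$.

It follows that each $\cF'(\G^{q+1}\times-)$ is a hypercomplete sheaf, and hence so is their totalisation. It also follows that the map $\cF'\to\Tot\cF'(\G^{\bullet+1}\times-)$ is an equivalence on split objects, and so an isomorphism on homotopy sheaves. These two properties characterise $(\cF')^\sharp$.
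\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:A}, parts (i)--(iii))]
The functor $\pic$, with values in connective spectra, preserves limits of symmetric monoidal $\infty$-categories \cite[Proposition 2.2.3]{MS}. So $\pic(\cE)$ is a hypercomplete sheaf of connective spectra by Theorem~\ref{thm:B}, and its values on $\G$ and $*$ are given by Theorem~\ref{thm:DH}(\textit{i}). Descent along $\G\to*$ and Lemma~\ref{lem:sheafify} give
\[ \pic(\SpK)\simeq\tau_{\geq0}\Tot\pic(\cE(\G^{\bullet+1}))\simeq\tau_{\geq0}\,\pic(\E)^{h\G}. \]
This proves (\textit{i}). Taking endomorphisms of the unit in Theorem~\ref{thm:B} shows that $\cE$ is a hypercomplete sheaf of spectra. The homotopy sheaves in (\textit{ii}) and (\textit{iii}) were computed in Lemma~\ref{lem:homotopy}.

The descent spectral sequence of $\cF$ is obtained by taking global sections of the Postnikov tower of $\cF^\sharp$. Sheafification is t-exact, so this tower is $\{(\tau_{\leq t}\cF)^\sharp\}_t$. By Lemma~\ref{lem:sheafify}, its global sections are
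\begin{equation}\label{eq:tower}
\{\Tot\tau_{\leq t}X^\bullet\}_t,\qquad\text{where }X^\bullet=\cF(\G^{\bullet+1}).
\end{equation}
This tower has limit $\Tot X^\bullet=\cF^\sharp(*)$, and its colimit is zero because its $t$-th term is $t$-truncated. The spectral sequence therefore converges conditionally to $\pi_*\cF^\sharp(*)$. By Lemma~\ref{lem:homotopy}, $\pi_tX^\bullet$ is the complex of homogeneous continuous cochains $\Cont_\G(\G^{\bullet+1},M_t)$, so
\[ E_2^{s,t}=\pi_{t-s}\Tot\tau_{[t,t]}X^\bullet=H^s(\pi_tX^\bullet)=H^s_{\mathrm{cont}}(\G,M_t). \]
This proves (\textit{ii}).

For any cosimplicial spectrum, the spectral sequence of the tower \eqref{eq:tower}, indexed in this way, agrees naturally with the Bousfield-Kan spectral sequence from $E_2$ onwards. This is the d\'ecalage theorem \cite[Proposition 6.3]{Lev}; see also \cite[Theorem 1.1]{Ant}. When $\cF=\cE$ we have $X^\bullet\simeq\E^{\otimes\bullet+1}$ by Lemma~\ref{lem:values}(\textit{iii}), whose Bousfield-Kan spectral sequence is by definition the $K(h)$-local $\E$-Adams spectral sequence. This proves (\textit{iii}).
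\end{proof}

\subsection{Comparison with the Adams spectral sequence}
We have now identified the two spectral sequences with those of the cosimplicial spectra $\pic(\E^{\otimes\bullet+1})$ and $\E^{\otimes\bullet+1}$. The topology of $\G$ plays no further role, and we can apply the following general result.

\begin{thm}[{Mathew-Stojanoska \cite[Corollary 5.2.3 and Theorem 6.1.1]{MS}}]\label{thm:MS}
Let $n\geq2$.
\begin{enumerate}
\item For $\mathbb E_\infty$-rings $A$ there is a natural equivalence $\tau_{[n,2n-1]}\gl(A)\simeq\tau_{[n,2n-1]}A$, inducing the usual identification of homotopy groups.
\item Let $A^\bullet$ be a cosimplicial $\mathbb E_\infty$-ring, and write $d_r$ and $d_r^\times$ for the differentials in the Bousfield-Kan spectral sequences of $A^\bullet$ and $\gl(A^\bullet)$. If $x\in H^{n+1}(\pi_nA^\bullet)$ survives to $E_{n+1}$, then $d_{n+1}^\times x=d_{n+1}x+x^2$.
\end{enumerate}
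\end{thm}

\begin{proof}[Proof (Theorem~\ref{thm:A}, part (iv))]
Put $A^\bullet=\E^{\otimes\bullet+1}$. The equivalence $\tau_{\geq1}\pic(A^\bullet)\simeq\Sigma\gl(A^\bullet)$ gives the isomorphisms $E_2^{s,t}\cong E_{2,+}^{s,t-1}$ for $t\geq2$.

In the spectral sequence of \eqref{eq:tower}, a class $x\in E_2^{s,t}$ survives to $E_r$ exactly when it lifts to $\pi_{t-s}\Tot\tau_{[t,t+r-2]}X^\bullet$. In that case $d_rx$ is represented by the image of a lift under the boundary map to
\[ \pi_{t-s-1}\Tot\tau_{[t+r-1,\,t+r-1]}X^\bullet=E_2^{s+r,\,t+r-1}, \]
and changing the lift changes this image by precisely the earlier boundaries. So the survival of $x$, the class $d_rx$ and its indeterminacy depend only on $\tau_{[t,t+r-1]}X^\bullet$.

If $2\leq r\leq t-1$, then $t\geq3$ and $t+r-1\leq2t-2$. Theorem~\ref{thm:MS}(\textit{i}) with $n=t-1$ gives
\[ \tau_{[t,2t-2]}\pic(A^\bullet)\simeq\tau_{[t,2t-2]}\Sigma A^\bullet, \]
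and hence $d_rx=d_{r,+}x$.

Now let $r=s=t$. If $t=2$ there is nothing to prove, since $\pi_1\E=0$. If $t\geq3$, the description above lets us replace $\pic(A^\bullet)$ by $\Sigma\gl(A^\bullet)$, and the formula is Theorem~\ref{thm:MS}(\textit{ii}) with $n=t-1$.
\end{proof}

\begin{remark}
Let $H\subset\G$ be a closed subgroup, so that $\cE(\G/H)$ is the Devinatz-Hopkins spectrum $\E^{hH}$. The \v Cech nerve of $\G\to\G/H$ consists of the split objects $\G\times H^q$, on which $\Cont_\G(-,M_t)$ gives the continuous cochain complex of $H$. Using this cover in place of $\G\to*$, the same argument yields the spectral sequence of \cite{LZ}
\[ H^s_{\mathrm{cont}}(H,\pi_t\pic(\E))\implies\pi_{t-s}\pic(\E^{hH})\qquad(t\geq s). \]
\end{remark}

\end{document}
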